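# Weighted variation inequalities from an upcrossing inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Torrea and Xu proved that, for $q>2$, the $q$-variation of the one-sided averages is bounded on $\ell^p(w)$ exactly when $w\in A_p^+$, and is of weak type $(1,1)$ exactly when $w\in A_1^+$. We give a short proof based on a weighted form of Bishop's upcrossing inequality, which we prove by a telescoping sum. The only result quoted is Sawyer's maximal theorem. In particular, the unweighted variation inequality is proved rather than assumed. We then deduce the companion theorem for singular integrals.

## 1. Introduction

Fix $2<q<\infty$. For a family of complex numbers $(a_t)$, let
$$\|a\|_{v_q}=\sup_{t_0<\dots<t_J}\Big(\sum_{j=1}^J|a_{t_j}-a_{t_{j-1}}|^q\Big)^{1/q}.$$
For $f:\mathbb Z\to\mathbb C$ and $N\ge1$, put
$$A_Nf(x)=\frac1N\sum_{i=0}^{N-1}f(x+i),\qquad V_qf(x)=\big\|(A_Nf(x))_{N\ge1}\big\|_{v_q},$$
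$$M^\pm f(x)=\sup_{N\ge1}\frac1N\sum_{i=0}^{N-1}|f(x\pm i)|.$$
We write $w(S)=\sum_Sw$ and $s_+=\max(s,0)$, and we use the convention $0\cdot\infty=0$.

For $1<p<\infty$, a positive weight $w$ belongs to $A_p^+$ if, with $\sigma=w^{-1/(p-1)}$,
$$w([x-k,x])\,\sigma([x,x+k])^{p-1}\le C(k+1)^p\qquad(x\in\mathbb Z,\ k\ge0).$$
It belongs to $A_1^+$ if $M^-w\le Cw$. Up to a factor $2$ in $C$, this is the condition $w([x-k,x])\le C(k+1)\min_{[x,x+k]}w$ used in [MTX].

**Theorem A** (Ma–Torrea–Xu [MTX, Theorem 2.1]).

1. *For $1<p<\infty$, $V_q$ is bounded on $\ell^p(w)$ if and only if $w\in A_p^+$.*
2. *$V_q$ is bounded from $\ell^1(w)$ to $\ell^{1,\infty}(w)$ if and only if $w\in A_1^+$.*

Our proof quotes one result, which the original proof also uses.

**Sawyer's theorem** ([S]; see also [MT]). *Both statements of Theorem A hold with $M^+$ in place of $V_q$. The same is true on $\mathbb R$.*

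### Previous proofs

The case $w=1$ of Theorem A is due to Bourgain [Bo] for $p=2$, and to Jones, Kaufman, Rosenblatt and Wierdl [JKRW] in general. It rests on Lépingle's martingale inequality [Lé] and on square function estimates that compare averages with martingales.

The proof in [MTX] assumes this unweighted theorem. For the strong type it adds a long pointwise estimate of a one-sided sharp function, the one-sided sharp function theorem, Sawyer's theorem, and the implication $A_p^+\Rightarrow A_{p-\varepsilon}^+$. The weak type then needs a one-sided Calderón–Zygmund decomposition and a separate analysis of the bad part.

For two-sided weights there are later approaches. Krause and Zorin-Kranich [KZ] treat averages by weighted martingale and square function estimates. De França Silva and Zorin-Kranich [FZ] treat singular integrals by sparse domination, starting from unweighted variation estimates. These arguments do not cover $A_p^+$. Lerner's recent one-sided sparse domination [L2] concerns Calderón–Zygmund operators with Dini kernels, and it also starts from unweighted bounds. I know of no proof of Theorem A simpler than the original one.

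### What is new

We prove two inequalities that hold for every weight.

**Theorem B.** *For all $f:\mathbb Z\to\mathbb C$, $w:\mathbb Z\to[0,\infty)$ and $\lambda>0$,*
$$w\{V_qf>\lambda\}\le\frac{C_q}{\lambda}\sum|f|\,M^-w,\tag{1}$$
$$\sum (V_qf)\,w\le C_q\sum (M^+f)(M^-w).\tag{2}$$
*One may take $C_q=16(1+c_q)$, where $c_q=2q(q-1)/(q-2)$.*

Theorem B is proved from first principles, and Theorem A follows from it in a few lines. The argument (Sections 2 and 3) uses no unweighted variation theorem, martingale, Fourier transform, sharp function, Calderón–Zygmund decomposition, interpolation or extrapolation. To my knowledge, Theorem B and the weighted upcrossing inequality behind it (Lemma 1) are new.

Several of the ideas have predecessors. For $w=1$, Lemma 1 is Bishop's inequality [Bi], of which Andreev and Shen [AS] recently gave a short geometric proof. Bruneau [Br] deduced variation bounds from upcrossings for supermartingales. Bishop's inequality has been used before to count jumps of ergodic averages, for example in [CaF]. The form of (1) is that of the Fefferman–Stein maximal inequality [FS], and inequalities of the form (2) appear for singular integrals in [L1].

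Section 4 transfers the results to $\mathbb R$. Section 5 deduces the second theorem of [MTX], on singular integrals. We do not discuss the vector-valued extensions or the ergodic applications in [MTX].

## 2. A weighted upcrossing inequality

Let $f$ be real and put $A_0f=0$. For $0\le a<b$, let $U_{a,b}(x)$ be the number of upcrossings of $[a,b]$ by the sequence $(A_Nf(x))_{N\ge0}$. That is, $U_{a,b}(x)$ is the supremum of all $k$ for which there are $0\le r_1<s_1<\dots<r_k<s_k$ with
$$A_{r_j}f(x)\le a,\qquad A_{s_j}f(x)\ge b\qquad(1\le j\le k).$$

**Lemma 1.** *For every $w:\mathbb Z\to[0,\infty)$,*
$$\sum U_{a,b}\,w\le\frac1{b-a}\sum(f-a)_+\,M^-w .$$

The idea is to draw the graph of the partial sums of $f-a$. For each $x$, from right to left, we cut out a strip that starts on the graph at $x$ and runs to the right, and we let everything above the strip drop. Each upcrossing at $x$ traverses this strip. Hence the cut lowers the weighted total ascent of the graph by at least $w(x)U_{a,b}(x)$. When $w=1$, all the strips are horizontal and have the same width.

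**Proof.** By monotone convergence and translation, we may assume that $w$ vanishes outside $[0,n)$, count only upcrossings with $x+s_k\le n$, and take both sums over $[0,n)$. By continuity we may also assume that $w>0$ on $[0,n)$. Put
$$W=M^-w,\qquad F(y)=\frac1{b-a}\sum_{0\le i<y}(f(i)-a)\quad(0\le y\le n).$$
An upcrossing at $x$ goes from a point $y\ge x$ with $F(y)\le F(x)$ to a later point $y'$ with $F(y')\ge F(x)+y'-x$.

*The widths.* For $0\le x<y\le n$, let
$$m_x(y)=\frac{w(x)}{\min_{x\le t<y}W(t)},$$
and let $m_x(y)=0$ for $y\le x$. Then $m_x$ is nondecreasing, and
$$\sum_{x\le i<y}m_i(y)\le y-x\qquad(x\le y).\tag{3}$$
To see this, let $t$ minimize $W$ on $[x,y)$. The terms with $i\le t$ add up to $w([x,t])/W(t)\le t-x+1$. The remaining terms add up to at most $y-t-1$, by induction on $y-x$.

*The cuts.* Let $H_n=F$. For $x=n-1,\dots,0$, define
$$H_x=H_{x+1}-m_x\varphi_x ,$$
where $\varphi_x(y)=0$ for $y\le x$, and
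$$\varphi_x(y)=\min\Big\{1,\ \frac{(H_{x+1}(y)-F(x))_+}{m_x(y)}\Big\}\qquad\text{for }y>x.$$
Since $0\le\varphi_i\le1$, we have
$$F(y)-\sum_{x<i<y}m_i(y)\le H_{x+1}(y)\le F(y).$$
So $\varphi_x(y)=0$ if $F(y)\le F(x)$. By (3), $\varphi_x(y)=1$ if $y>x$ and $F(y)\ge F(x)+y-x$. Writing $\Delta h(y)=h(y+1)-h(y)$, we conclude that
$$U_{a,b}(x)\le\sum_{x\le y<n}(\Delta\varphi_x(y))_+ .\tag{4}$$

*The loss of ascent.* For $y\ge x$, the definitions give
$$\varphi_x(y)<1\ \Rightarrow\ H_x(y)\le F(x),\qquad\qquad \varphi_x(y)>0\ \Rightarrow\ H_x(y)\ge F(x).$$
Hence, for $x\le y<n$, the increments $\Delta H_x(y)$ and $\Delta\varphi_x(y)$ never have opposite signs. Since $m_x$ is nondecreasing, we also have
$$\Delta H_{x+1}(y)\ge\Delta H_x(y)+m_x(y+1)\,\Delta\varphi_x(y).$$
Take positive parts, multiply by $W(y)$, and use $W(y)m_x(y+1)\ge w(x)$. This gives
$$W(y)(\Delta H_{x+1}(y))_+\ge W(y)(\Delta H_x(y))_++w(x)(\Delta\varphi_x(y))_+ .\tag{5}$$

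Let $P(H)=\sum_{0\le y<n}W(y)(\Delta H(y))_+$. For $y<x$ we have $\Delta H_{x+1}(y)=\Delta H_x(y)$, so (4) and (5) yield
$$w(x)U_{a,b}(x)\le P(H_{x+1})-P(H_x).$$
Summing over $x$ gives $\sum U_{a,b}\,w\le P(F)$, which is the assertion. ∎

## 3. Proofs of Theorems B and A

**Proof of Theorem B.** By monotone convergence, assume that $w$ has finite support. A complex $f$ equals $f_1-f_2+if_3-if_4$ with $0\le f_j\le|f|$. So we may assume $f\ge0$, at the cost of a factor $16$ in (1) and a factor $4$ in (2). Put
$$E=\{M^+f\le1\},\qquad W=M^-(w1_E)\le M^-w .$$

For $s<t$ we have the identity
$$(t-s)^q=q(q-1)\iint_{s<a<b<t}(b-a)^{q-2}\,da\,db .$$
Apply it to each increment of a subsequence of $(A_Nf(x))$. At most $U_{a,b}(x)$ of these increments cross $[a,b]$ upwards. At most $U_{a,b}(x)$ cross it downwards, because $A_0f=0$ and so each downcrossing is preceded by its own upcrossing. For $x\in E$ all the averages lie in $[0,1]$, and therefore
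$$V_qf(x)^q\le2q(q-1)\iint_{0<a<b<1}(b-a)^{q-2}\,U_{a,b}(x)\,da\,db .$$
Lemma 1, applied with the weight $w1_E$, now gives
$$\sum_E(V_qf)^qw\le2q(q-1)\sum_yW(y)\iint_{0<a<b<1}(b-a)^{q-3}(f(y)-a)_+\,da\,db .$$
The integral in $b$ is at most $1/(q-2)$. This is the only place where $q>2$ is used. Also $\int_0^1(f-a)_+\,da\le\min(f,f^2)$. By Chebyshev's inequality,
$$w\{V_qf>1\}\le w(E^c)+c_q\sum\min(f,f^2)\,W.\tag{6}$$

*Proof of (1).* On $E^c$ we have $U_{0,1}\ge1$, so $w(E^c)\le\sum fM^-w$ by Lemma 1. Thus (6) gives
$$w\{V_qf>1\}\le(1+c_q)\sum fM^-w.$$
Now replace $f$ by $f/\lambda$.

*Proof of (2).* We claim that
$$\sum_{E^c}fW\le2\sum_{E^c}W.\tag{7}$$
Let $I$ be a maximal interval of $E^c$. If $I$ is unbounded to the left, then $W=0$ on $I$. Otherwise $I$ begins at $z+1$ for some $z\in E$, and
$$f(z+1)+\dots+f(z+k)\le(k+1)M^+f(z)\le2k\qquad(k\ge1).$$
Since $w1_E$ vanishes on $I$, the function $W$ is nonincreasing on $I$. So each set $J_s=\{y\in I:W(y)>s\}$ is an initial segment of $I$, and $\sum_{J_s}f\le2|J_s|$. Integrating over $s>0$ and summing over $I$ proves (7).

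In (6), use $f\le M^+f\le1$ on $E$, and use (7) and $w\le M^-w$ on $E^c$. After replacing $f$ by $f/\lambda$, we obtain
$$w\{V_qf>\lambda\}\le(1+2c_q)\sum\min\big(1,M^+f/\lambda\big)^2\,M^-w .$$
Integrate over $\lambda>0$. Since $\int_0^\infty\min(1,s/\lambda)^2\,d\lambda=2s$, this proves (2). ∎

**Proof of Theorem A.** If $w\in A_1^+$, then $M^-w\le Cw$, and (1) is the weak type inequality.

Let $1<p<\infty$ and $w\in A_p^+$. Raising the $A_p^+$ condition to the power $1/(p-1)$ shows that $x\mapsto\sigma(-x)$ belongs to $A_{p'}^+$, where $p'=p/(p-1)$. So by (2), Hölder's inequality and Sawyer's theorem, every $g\ge0$ satisfies
$$\sum (V_qf)\,g\le C_q\|M^+f\|_{\ell^p(w)}\|M^-g\|_{\ell^{p'}(\sigma)}\le C\|f\|_{\ell^p(w)}\|g\|_{\ell^{p'}(\sigma)} .$$
By duality, $\|V_qf\|_{\ell^p(w)}\le C\|f\|_{\ell^p(w)}$.

Conversely, $M^+f\le|f|+V_q|f|$. So either bound for $V_q$ implies the same bound for $M^+$, and Sawyer's theorem gives the condition on $w$. ∎

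This completes the proof of the main theorem.

## 4. The real line

For locally integrable $f$ on $\mathbb R$, put
$$A_t^\pm f(x)=\frac1t\int_0^tf(x\pm s)\,ds,\qquad V_q^\pm f=\|(A_t^\pm f)_{t>0}\|_{v_q},\qquad M^\pm f=\sup_{t>0}A_t^\pm|f| .$$
Weights are locally integrable. The class $A_p^+$ is defined by $(A_t^-w)(A_t^+\sigma)^{p-1}\le C$ for $p>1$, and by $M^-w\le Cw$ a.e. for $p=1$.

**Corollary 2.** *Theorems A and B hold for $V_q^+$ on $\mathbb R$, with integrals in place of sums and $6C_q$ in place of $C_q$.*

**Proof.** For $h>0$ let $I_n=[nh,(n+1)h)$. Let $f_h(n)$ be the mean of $f$ on $I_{n+1}$, and let $w_h(n)$ be the mean of $w$ on $I_{n-1}$. Then
$$M^+f_h(n)\le2M^+f\ \text{ on }I_n,\qquad M^-w_h(n)\le3M^-w\ \text{ on }I_n\cup I_{n+1}.$$
So $h$ times the right side of (1) or (2) for $(f_h,w_h)$ is at most $6$ times its continuous counterpart.

Define $n_h(x)$ by $x\in I_{n_h(x)-1}$. For all $x$ and $t$, we have $A_{\lceil t/h\rceil}f_h(n_h(x))\to A_t^+f(x)$ as $h\to0$. Hence
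$$V_q^+f(x)\le\liminf_{h\to0}V_qf_h(n_h(x)),$$
and Fatou's lemma gives (1) and (2) on $\mathbb R$. Theorem A follows as before. The inequality $M^+f\le|f|+V_q^+|f|$ now holds a.e., by Lebesgue's differentiation theorem. ∎

By reflection, the same results hold for $V_q^-$ with the reflected classes $A_p^-$. Muckenhoupt's class $A_p$ is contained in $A_p^+\cap A_p^-$. Therefore the operator
$$Gf=M^+f+M^-f+V_q^+|f|+V_q^-|f|$$
is bounded on $L^p(w)$ for $w\in A_p$, $1<p<\infty$, and from $L^1(w)$ to $L^{1,\infty}(w)$ for $w\in A_1$.

## 5. Singular integrals

Let $K$ be a kernel on $\mathbb R$ with $|K(x,y)|\le C/|x-y|$ and, for some $\delta>0$,
$$|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\le C\frac{|x-z|^\delta}{|x-y|^{1+\delta}}\qquad\text{when }|x-y|>2|x-z| .$$
Put
$$K_tf(x)=\int_{|x-y|>t}K(x,y)f(y)\,dy,\qquad Tf(x)=\|(K_tf(x))_{t>0}\|_{v_q}.$$

**Theorem C** ([MTX, Theorem 3.1]). *Suppose that $T$ is bounded on $L^{p_0}(\mathbb R)$ for some $1<p_0<\infty$. Then $T$ is bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$, and from $L^1(w)$ to $L^{1,\infty}(w)$ for $w\in A_1$.*

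We follow the good-$\lambda$ argument of Coifman and Fefferman [CoF], with $G$ in place of the maximal function. The idea of controlling sharp truncations by the variation of the averages of $|f|$ comes from [FZ, §3]. In this section we use the classical Calderón–Zygmund decomposition. We also use the $A_\infty$ property [CoF]: for $w\in A_p$ there are $C,\eta>0$ such that $w(S)\le C(|S|/|I|)^\eta w(I)$ for every interval $I$ and every measurable $S\subset I$.

Two simple facts replace the case analyses of partitions in [MTX] and [FZ]. First, since $\|\cdot\|_{v_q}\le\|\cdot\|_{v_1}$,
$$\Big\|\,t\mapsto\int_{|x-y|>t}\psi(y)\,dy\,\Big\|_{v_q}\le\|\psi\|_1 .\tag{8}$$
Second, suppose that for each $t$ at most $L$ of the numbers $u_i(t)$ are nonzero. Then each increment of $\sum_iu_i$ has at most $2L$ nonzero terms, so
$$\Big\|\sum_iu_i\Big\|_{v_q}\le2L\Big(\sum_i\|u_i\|_{v_q}^q\Big)^{1/q}.\tag{9}$$

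**Proof of Theorem C.** Until the last paragraph, $f$ is bounded and has compact support.

*Step 1: $T$ is of unweighted weak type $(1,1)$.* Take the Calderón–Zygmund decomposition $f=g+\sum b_i$ at height $1$. Thus $\|g\|_{p_0}^{p_0}\lesssim\|f\|_1$. The $b_i$ have mean zero and are supported on disjoint intervals $I_i$ with centres $c_i$, where $\|b_i\|_1\le4|I_i|$ and $\sum|I_i|\le\|f\|_1$.

For $x\notin\bigcup3I_i$, write
$$K_tb_i(x)=\int_{|x-y|>t}\big(K(x,y)-K(x,c_i)\big)b_i(y)\,dy+K(x,c_i)\int_{|x-y|>t}b_i(y)\,dy .$$
The last integral vanishes unless $I_i$ contains $x+t$ or $x-t$. So (8), and (9) with $L=2$, give
$$T\Big(\sum_ib_i\Big)(x)\lesssim\sum_i\Big(\frac{|I_i|}{|x-c_i|}\Big)^{1+\delta}+\Big(\sum_i\Big(\frac{|I_i|}{|x-c_i|}\Big)^q\Big)^{1/q}.$$
Each of the two sums over $i$ on the right has integral $\lesssim\sum|I_i|$ outside $\bigcup3I_i$. Chebyshev's inequality and the $L^{p_0}$ bound for $Tg$ now give $|\{Tf>1\}|\lesssim\|f\|_1$.

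*Step 2: moving the base point.* Let $|x-z|\le h$ and $f_2=f1_{\{|y-z|>4h\}}$. We claim that
$$Tf_2(x)\le Tf(z)+C\,Gf(x).\tag{10}$$
Since $K_tf_2(z)=K_{\max(t,4h)}f(z)$, we have $Tf_2(z)\le Tf(z)$. Next, with $R_k=\{y:kh<|x-y|\le(k+1)h\}$,
$$K_tf_2(x)-K_tf_2(z)=\int_{|z-y|>t}\big(K(x,y)-K(z,y)\big)f_2(y)\,dy+\sum_{k\ge3}u_k(t),$$
where
$$u_k(t)=\int_{R_k}\big(1_{|x-y|>t}-1_{|z-y|>t}\big)K(x,y)f_2(y)\,dy .$$
By (8), the $v_q$-norm of the first term is at most a constant times
$$h^\delta\int_{|x-y|>3h}\frac{|f(y)|}{|x-y|^{1+\delta}}\,dy\lesssim M^+f(x)+M^-f(x).$$
The function $u_k$ vanishes outside $((k-1)h,(k+2)h)$, and (8) gives
$$\|u_k\|_{v_q}\lesssim\frac1{kh}\int_{R_k}|f|=\sum_\pm\Big(A^\pm_{(k+1)h}|f|-A^\pm_{kh}|f|+\frac1kA^\pm_{(k+1)h}|f|\Big)(x).$$
The $\ell^q$-norm in $k$ of the right side is $\lesssim Gf(x)$. So (9) with $L=3$ proves (10).

*Step 3: the good-$\lambda$ inequality.* Let $w\in A_p$ with $1\le p<\infty$. Each $K_tf$ is continuous, so $\{Tf>\lambda\}$ is open, and it has finite measure by Step 1. Let $I=(z,z+h)$ be one of its components, so that $Tf(z)\le\lambda$. Put
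$$S=\{x\in I:Tf(x)>3\lambda,\ Gf(x)\le\varepsilon\lambda\}.$$
For small $\varepsilon$, (10) shows that $T(f-f_2)>\lambda$ on $S$. If $S$ is nonempty, then $\|f-f_2\|_1\le8h\varepsilon\lambda$. Step 1 therefore gives $|S|\lesssim\varepsilon|I|$. Apply the $A_\infty$ property and sum over $I$ to get
$$w\{Tf>3\lambda\}\le C\varepsilon^\eta\,w\{Tf>\lambda\}+w\{Gf>\varepsilon\lambda\}.\tag{11}$$

For large $|x|$, (8) gives $Tf(x)\lesssim\|f\|_1/|x|\lesssim Gf(x)$. Hence, for every $R<\infty$, the quantity
$$\int_0^R\lambda^{p-1}w\{Tf>\lambda\}\,d\lambda\quad(p>1),\qquad\text{or}\qquad\sup_{\lambda<R}\lambda\,w\{Tf>\lambda\}\quad(p=1),$$
is finite. Choose $\varepsilon$ with $3^pC\varepsilon^\eta\le\frac12$. Insert (11), absorb the first term on its right side, and let $R\to\infty$. We obtain
$$\|Tf\|_{L^p(w)}\lesssim\|Gf\|_{L^p(w)}\quad(p>1),\qquad\|Tf\|_{L^{1,\infty}(w)}\lesssim\|Gf\|_{L^{1,\infty}(w)}\quad(p=1).$$
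By Section 4, the right sides are $\lesssim\|f\|_{L^p(w)}$.

Finally, let $f\in L^p(w)$ be arbitrary, and let $M=\max(M^+,M^-)$. Then $\int|f(y)|(1+|y|)^{-1}dy<\infty$. For $p>1$ this holds because $M1_{[0,1]}\in L^{p'}(\sigma)$, and for $p=1$ because $w\gtrsim Mw\gtrsim(1+|y|)^{-1}$. So the truncations $f_n=f1_{\{|y|\le n,\ |f|\le n\}}$ satisfy $K_tf_n(x)\to K_tf(x)$ for all $x$ and $t$. Thus $Tf\le\liminf Tf_n$, and Fatou's lemma finishes the proof. ∎

## References

[AS] M. Andreev and A. Shen, *Bishop's (up)crossing inequality and lower semicomputable random reals revisited*, arXiv:2511.09756.

[Bi] E. Bishop, *An upcrossing inequality with applications*, Michigan Math. J. 13 (1966), 1–13; and *Foundations of Constructive Analysis*, McGraw-Hill, 1967.

[Bo] J. Bourgain, *Pointwise ergodic theorems for arithmetic sets*, Publ. Math. IHÉS 69 (1989), 5–45.

[Br] M. Bruneau, *Sur la p-variation d'une surmartingale continue*, Séminaire de Probabilités 13 (1979), 227–232.

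[CaF] P. J. Catuogno and S. E. Ferrando, *Pointwise asymptotics for the jumps of ergodic averages*, New York J. Math. 7 (2001), 59–69.

[CoF] R. R. Coifman and C. Fefferman, *Weighted norm inequalities for maximal functions and singular integrals*, Studia Math. 51 (1974), 241–250.

[FS] C. Fefferman and E. M. Stein, *Some maximal inequalities*, Amer. J. Math. 93 (1971), 107–115.

[FZ] F. C. de França Silva and P. Zorin-Kranich, *Sparse domination of sharp variational truncations*, arXiv:1604.05506.

[JKRW] R. L. Jones, R. Kaufman, J. M. Rosenblatt and M. Wierdl, *Oscillation in ergodic theory*, Ergodic Theory Dynam. Systems 18 (1998), 889–935.

[KZ] B. Krause and P. Zorin-Kranich, *Weighted and vector-valued variational estimates for ergodic averages*, arXiv:1409.7120.

[Lé] D. Lépingle, *La variation d'ordre p des semi-martingales*, Z. Wahrsch. Verw. Gebiete 36 (1976), 295–316.

[L1] A. K. Lerner, *Weighted norm inequalities for the local sharp maximal function*, J. Fourier Anal. Appl. 10 (2004), 465–474.

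[L2] A. K. Lerner, *The one-sided $A_2$ theorem via sparse domination*, arXiv:2612.03762.

[MT] F. J. Martín-Reyes and A. de la Torre, *The dominated ergodic estimate for mean bounded, invertible, positive operators*, Proc. Amer. Math. Soc. 104 (1988), 69–75.

[MTX] T. Ma, J. L. Torrea and Q. Xu, *Weighted variation inequalities for differential operators and singular integrals*, J. Funct. Anal. 268 (2015), 376–416; arXiv:1301.6859.

[S] E. Sawyer, *Weighted inequalities for the one-sided Hardy–Littlewood maximal functions*, Trans. Amer. Math. Soc. 297 (1986), 53–61.
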